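\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}
\usepackage[left=3.2cm, right=3.2cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{HS}{Haagerup--St\o rmer's conjecture (HSC)}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\ri}{{\rm i}}
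\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Autm}{\operatorname{Aut}_{\rm m}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rD}{{\rm D}}
\newcommand{\rE}{\operatorname{E}}
\newcommand{\rL}{\operatorname{L}}
\newcommand{\rB}{\operatorname{B}}
\newcommand{\rc}{\operatorname{c}}
\newcommand{\Ball}{\operatorname{Ball}}

\begin{document}

\title{Testing pointwise innerness on a single state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a type ${\rm III_1}$ factor with separable predual. Haagerup--St\o rmer's conjecture, now a theorem by work of Isono and of Houdayer--Marrakchi, says that an automorphism preserving the unitary orbit of every normal state is modular up to an inner automorphism. We show that it is almost surely enough to test one state, drawn from a probability measure that depends only on $M$. When $M$ is not prime, and in particular when $M$ is McDuff, we construct one faithful normal state that works for all automorphisms at once. Its only symmetries come from its modular group and from the unitaries of its centralizer.
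\end{abstract}

\keywords{Pointwise inner automorphisms; Random hyperfinite subfactors; Type ${\rm III}$ factors}

\maketitle

\section{Introduction and statement of the main results}

Throughout, von Neumann algebras have separable predual, with the exception of one bidual in Section \ref{sec-splittings}. We write $\cS(M)$ for the Polish space of faithful normal states on $M$, $\rc(M)$ for the continuous core of $M$, and $R_\infty$ for the amenable type ${\rm III_1}$ factor.

An automorphism $\Theta$ of $M$ is {\bf pointwise inner} \cite{HS87} when it sends each normal state to a unitary conjugate of that state. By \cite{Co72}, the group
$$\Autm(M) = \{ \Ad(u) \circ \sigma_t^\varphi \mid u \in \cU(M), \ t \in \R\}$$
does not depend on $\varphi \in \cS(M)$ and consists of pointwise inner automorphisms. After describing the pointwise inner automorphisms of factors of all other types \cite{HS87, HS88}, Haagerup--St\o rmer proposed the following converse.

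\begin{HS}[\cite{HS88}]
If $M$ is a type ${\rm III_1}$ factor, then every pointwise inner automorphism of $M$ belongs to $\Autm(M)$.
\end{HS}

They proved it for $R_\infty$ in \cite{HS91}. Houdayer--Isono \cite{HI22} obtained the first nonamenable cases, among them the almost periodic factors that absorb $R_\infty$ and the almost periodic free Araki--Woods factors. Isono \cite{Is23} then proved {\bf HSC} for all factors with trivial bicentralizer. Since Houdayer--Marrakchi \cite{HM26} have solved Connes' bicentralizer problem (see also \cite{OA26, Zh26}), {\bf HSC} holds in full generality.

The hypothesis of {\bf HSC} involves all normal states, and the states to which it is applied in \cite{HS91, HI22, Is23} are chosen after the automorphism is given. In this paper, we show that the states can be chosen beforehand, and that one is often enough.

As in \cite{HSV16, HI22}, two states $\psi, \varphi \in \cS(M)$ are {\bf intertwined}, written $\psi \sim_M \varphi$, when $\psi v = \lambda v \varphi$ for some $\lambda > 0$ and some nonzero partial isometry $v \in M$. This is weaker than unitary conjugacy. Our first theorem strengthens {\bf HSC} for every type ${\rm III_1}$ factor.

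\begin{letterthm}\label{thmA}
Let $M$ be any type ${\rm III_1}$ factor. There exists a Borel probability measure $\mu$ on $\cS(M)$ such that for every $\Theta \in \Aut(M) \setminus \Autm(M)$, the set
$$\{ \psi \in \cS(M) \mid \Theta(\psi) \not\sim_M \psi \}$$
has $\mu$-measure one. This set is moreover a dense $G_\delta$.
\end{letterthm}

In particular, pointwise innerness can be checked on a fixed norm compact set of states, namely any compact set of positive $\mu$-measure.

The exceptional null set in Theorem \ref{thmA} depends on $\Theta$. We call $\psi \in \cS(M)$ a {\bf test state} if every $\Theta \in \Aut(M)$ for which $\Theta(\psi)$ is unitarily conjugate to $\psi$ belongs to $\Autm(M)$. Equivalently,
$$\{\Theta \in \Aut(M) \mid \Theta(\psi) = \psi\} = \{ \Ad(u) \circ \sigma_t^\psi \mid u \in \cU(M_\psi), \ t \in \R \}.$$
The extremal almost periodic states used in \cite{HI22} are never test states on a type ${\rm III_1}$ factor, because the compact closure of their modular group is not contained in $\Autm(M)$ (see \cite[Lemma 2.1]{HI22}). Our second theorem provides test states on a large class of factors.

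\begin{letterthm}\label{thmB}
Let $M$ be any type ${\rm III_1}$ factor that satisfies one of the following conditions:
\begin{enumerate}[\rm (i)]
\item $M$ is not prime, that is, $M \cong M_1 \ovt M_2$ where neither factor is of type ${\rm I}$.
\item $M$ has a regular amenable subfactor with expectation $P$ such that $P' \cap \rc(M) = \C 1$.
\end{enumerate}
Then $M$ has a test state, and the test states are dense in $\cS(M)$.
\end{letterthm}

Condition $(\rm i)$ covers all McDuff type ${\rm III_1}$ factors. Thus, in \cite[Theorem A]{HI22}, one can drop almost periodicity and at the same time replace all normal states by a single one. As far as we know, Theorem \ref{thmB} is new even for $R_\infty$. We do not know whether every type ${\rm III_1}$ factor has a test state. For free Araki--Woods factors, we only obtain Theorem \ref{thmA}.

The main difficulty is to handle all automorphisms with one construction. Firstly, we build a random irreducible hyperfinite subfactor of $M$ on which any given $\Theta \notin \Autm(M)$ is almost surely not inner (Theorem \ref{thm-random}). It comes from an infinite product of independent random isometries in $M \otimes_{\max} M^{\rm op}$. The necessary estimates are operator inequalities in this ${\rm C}^*$-algebra, so they hold in all bimodules simultaneously. This leads to Theorem \ref{thmA}. Secondly, we show that countably many tests can be encoded in the modular spectrum of one state (Proposition \ref{prop-encoding}). In a McDuff subfactor, two tests force $\Theta$ to be inner on the hyperfinite tensor factor, and a direct integral turns the measure $\mu$ into a third test. This leads to Theorem \ref{thm-general}, of which Theorem \ref{thmB} is a special case.

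We use the solution of the bicentralizer problem, but not the theorem of \cite{Is23}. Our construction is a randomized form of Popa's inductive method \cite{Po81}, whose type ${\rm III}$ versions appear in \cite{Ha85, AHHM18, Ma23}. For one fixed inclusion with expectation, the counterpart of Propositions \ref{prop-averaging} and \ref{prop-random} is due to Marrakchi \cite[Theorems B and C]{Ma26}.

{\hypersetup{linkcolor=black} \setcounter{tocdepth}{1} \tableofcontents}

\section{Preliminaries}

We regard the standard Hilbert space $\rL^2(M)$ as an $M$-$M$-bimodule and write $\xi_\varphi \in \rL^2(M)^+$ for the vector of a normal state $\varphi$. We set $\Theta(\varphi) = \varphi \circ \Theta^{-1}$, $(a\varphi b)(x) = \varphi(bxa)$ and $\|x\|_\varphi = \|x \xi_\varphi\|$. By a {\bf bimodule} we mean a separable Hilbert space with commuting normal left and right actions. A vector $\eta$ is $B$-{\bf central} if $b\eta = \eta b$ for all $b \in B$. If $\varphi \in \cS(M)$ and $B \subset M_\varphi$ is a von Neumann subalgebra, the $B$-central vectors of $\rL^2(M)$ form the closure of $(B' \cap M)\xi_\varphi$.

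For $\Theta \in \Aut(M)$, let $\cH_\Theta$ be the bimodule $\rL^2(M)$ with actions $x \cdot \eta \cdot y = \Theta(x)\eta y$. It contains a copy of the bimodule $\rL^2(M)$ if and only if $\Theta$ is inner.

\subsection{Type ${\rm III_1}$ factors}

We rely on the following known results.

\begin{thm}\label{thm-known}
Let $M$ be any factor.
\begin{enumerate}[\rm (i)]
\item If $M$ is of type ${\rm III_1}$ and $\eta, \eta' \in \rL^2(M)^+$ are unit vectors, then $\inf_{u \in \cU(M)} \|u \eta u^* - \eta'\| = 0$.
\item If $M$ is of type ${\rm III_1}$, it has a hyperfinite type ${\rm II_1}$ subfactor with expectation $R$ such that $R' \cap M = \C 1$.
\item $M$ has an amenable subfactor with expectation $P$ such that $P' \cap \rc(M) = \mathcal Z(\rc(M))$.
\end{enumerate}
\end{thm}

Item $(\rm i)$ is the Connes--St\o rmer transitivity theorem \cite{CS76} together with the Powers--St\o rmer inequality. Item $(\rm ii)$ follows from the triviality of the bicentralizer \cite[Theorem C]{HM26} by \cite[Theorem 3.1]{Ha85} and \cite[Theorem 3.2]{Po81} (see also \cite[Theorem C]{AHHM18}). Item $(\rm iii)$ is \cite[Theorems D and E(2)]{Ma23}, combined with \cite[Theorem C]{HM26} in the type ${\rm III_1}$ case. We also use that amenable factors that are not of type ${\rm I}$ are McDuff, a consequence of their classification \cite{Co75, Ha85}.

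\subsection{Intertwining of states and central vectors}

Fix $\Theta \in \Aut(M)$. For $\psi \in \cS(M)$, consider the relative modular group $U_t^\psi = \Delta_{\Theta(\psi), \psi}^{\ri t}$ on $\rL^2(M)$, given by $U^\psi_t(x \xi_\psi) = [\rD \Theta(\psi) : \rD \psi]_t \, \sigma_t^\psi(x) \xi_\psi$. By \cite[Theorem 2.3]{HI22} and its proof,
\begin{equation}\label{eq-wm}
\Theta(\psi) \not\sim_M \psi \ \Leftrightarrow \ U^\psi \text{ is weakly mixing} \ \Leftrightarrow \ U^\psi \text{ has no eigenvector}.
\end{equation}
For $\varphi, \psi \in \cS(M)$, we have
\begin{equation}\label{eq-cocycle}
U_t^\psi \eta = \Theta(w_t) (U_t^\varphi \eta) w_t^* \quad \text{where} \quad w_t = [\rD\psi : \rD\varphi]_t.
\end{equation}

The idea of perturbing a state along a continuous family inside an abelian subalgebra of its centralizer comes from \cite{Is23}. We use it in the following form.

\begin{lem}\label{lem-perturbation}
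Let $\varphi \in \cS(M)$ and let $a \in M_\varphi$ be a self-adjoint element that generates a diffuse von Neumann algebra $A$. Let $\psi_{p, q}$ be the state proportional to $\varphi(\exp(pa + qa^2) \, \cdot \,)$. If $\cH_\Theta$ has no nonzero $A$-central vector, then $\Theta(\psi_{p, q}) \not\sim_M \psi_{p, q}$ for almost every $(p, q) \in [0, 1]^2$.
\end{lem}

\begin{proof}
Write $U_t^\varphi = \exp(\ri t B_0)$ and set $B_j \eta = \Theta(a^j) \eta - \eta a^j$ for $j = 1, 2$. The self-adjoint operators $B_0, B_1, B_2$ strongly commute. By \eqref{eq-cocycle}, the generator of $U^{\psi_{p, q}}$ is $B_0 + pB_1 + qB_2$.

The pair $(B_1, B_2)$ has no joint eigenvector. Indeed, assume that $B_j \eta = z_j \eta$ for $j = 1, 2$. If $z_1 = 0$, then $\eta$ is $A$-central and so $\eta = 0$. If $z_1 \neq 0$, then $2\Theta(a) \eta = (z_1 + z_2/z_1)\eta$, and $\eta = 0$ because $A$ is diffuse.

Let $\nu$ be a probability measure on $\R^3$ equivalent to the joint spectral measure of $(B_0, B_1, B_2)$. Then $(z_1, z_2) \neq (z_1', z_2')$ for $\nu \otimes \nu$-almost every $(z, z')$. For such a pair, the equation $z_0 + pz_1 + qz_2 = z_0' + pz_1' + qz_2'$ holds only on a null set of $(p, q)$. By Fubini's theorem, for almost every $(p, q)$, the spectral measure of $B_0 + pB_1 + qB_2$ has no atom. We conclude by \eqref{eq-wm}.
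\end{proof}

A {\bf Pauli system} in a hyperfinite type ${\rm II_1}$ factor $D$ is a sequence $(x_{n,1}, x_{n,2}, x_{n,3})_{n \in \N}$ formed by the Pauli matrices of mutually commuting unital copies of $\mathbf M_2(\C)$ that generate $D$. For $\iota \in \{1, 2, 3\}^{\N}$, the element $a_\iota = \sum_n 3^{-n} x_{n, \iota_n}$ generates the masa $A_\iota = \{x_{n, \iota_n} \mid n \in \N\}''$ of $D$. We give $\{1, 2, 3\}^{\N}$ the uniform product measure.

\begin{lem}\label{lem-Pauli}
Let $\cH$ be any $D$-$D$-bimodule without nonzero $D$-central vector. Then for almost every $\iota$, $\cH$ has no nonzero $A_\iota$-central vector.
\end{lem}

\begin{proof}
The operators $q_n = \frac14(1 + \sum_{j} \Ad(x_{n, j}))$ are commuting projections on $\cH$, and $q_n\cH$ consists of the vectors that are central for the $n$th copy of $\mathbf M_2(\C)$. The mean over $j$ of the projections $\frac12(1 + \Ad(x_{n, j}))$ is $q_n + \frac13(1 - q_n)$. Hence the mean over $\iota$ of the projection onto the $A_\iota$-central vectors is $\prod_n (q_n + \frac13(1 - q_n))$.

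If this operator is nonzero, there exist $m$ and $\eta \neq 0$ such that $q_n \eta = \eta$ for all $n > m$. Let $(f_{ij})$ be matrix units for the algebra generated by the copies of index at most $m$. The vectors $\sum_k f_{ki} \eta f_{jk}$ are $D$-central and are not all zero, a contradiction.
\end{proof}

\section{Splittings and central vectors}\label{sec-splittings}

In Sections \ref{sec-splittings} and \ref{sec-random}, $M$ is a type ${\rm III_1}$ factor. We fix $R \subset M$ as in Theorem \ref{thm-known}$(\rm ii)$ and $\varphi \in \cS(M)$ such that $R \subset M_\varphi$. We write $\xi = \xi_\varphi$, $\sigma = \sigma^\varphi$ and $\Delta = \Delta_\varphi$. Set $\cA = M \otimes_{\max} M^{\rm op}$. We use bimodule notation for all unital representations of $\cA$, although the two actions of $M$ need not be normal.

\subsection{Splittings}

\begin{df}
A {\bf splitting} $V$ is a finite family of isometries $s_i \in M$ with $\sum_i s_is_i^* = 1$, together with weights $\rho_i > 0$ with $\sum_i \rho_i = 1$. We also denote by $V$ the isometry in $\cA$ that acts in every representation by
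$$V\eta = \sum_i \rho_i^{1/2} s_i \eta s_i^*.$$
The {\bf defect} of $V$ is $\delta(V) = \|V\xi - \xi\|$. A {\bf dyadic splitting} is a splitting endowed with {\bf labels} $r_i$ in the group $\Gamma = \Z[\frac12]$ such that $\rho_i = \exp(r_i)/\sum_j \exp(r_j)$.
\end{df}

For $u \in \cU(M)$, $\Ad(u)$ is a splitting. The product $VV'$ is the splitting with isometries $s_is_j'$, weights $\rho_i\rho_j'$ and, in the dyadic case, labels $r_i + r_j'$. We have $\delta(VV') \leq \delta(V) + \delta(V')$. Every splitting is a norm limit of dyadic ones. Since $V\xi$ is a unit vector in $\rL^2(M)^+$, Theorem \ref{thm-known}$(\rm i)$ gives
\begin{equation}\label{eq-small}
\inf_{u \in \cU(M)} \delta(\Ad(u) V) = 0.
\end{equation}
In particular, any family of weights occurs in splittings of arbitrarily small defect.

To $V$ we attach the matrix algebra $F_V = \operatorname{span}\{s_is_j^*\}$ and the isomorphism $\gamma_V : M \to F_V' \cap M : x \mapsto \sum_i s_ixs_i^*$. For nonzero scalars $c_i$ and a vector $\eta$ in a representation of $\cA$, a direct computation gives
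\begin{equation}\label{eq-range}
\exists \eta', \ \eta = \sum_i c_i s_i \eta' s_i^* \quad \Leftrightarrow \quad \forall i, j, \ c_i \, s_is_j^* \eta = c_j \, \eta s_is_j^*.
\end{equation}

The representation of $\cA$ on $\rL^2(M)$ is irreducible, so $\rB(\rL^2(M))$ is a direct summand of $\cA^{**}$. Let $e \in \cA^{**}$ be the projection onto $\C\xi$ in this summand. In any representation $\cH$, the space $e\cH$ consists of the images of $\xi$ under the $\cA$-linear bounded maps $\rL^2(M) \to \cH$. For every splitting $V$, we have
\begin{equation}\label{eq-e}
\|Ve - e\| = \delta(V) \quad \text{and} \quad VeV^* \leq e + \delta(V)1.
\end{equation}

Let $M_0 \subset M$ be the $\ast$-algebra of elements with compact spectrum for $\sigma$. For $y \in M_0$, define $\partial_y \in \cA$ by $\partial_y \eta = \sigma_{-\ri/2}(y)\eta - \eta y$. Since $\xi y = \Delta^{1/2} y \xi$, we have $\partial_y e = 0$.

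\begin{lem}\label{lem-bn}
In any representation $\cH$ of $\cA$ for which both actions are normal, we have $e\cH = \bigcap_{y \in M_0} \ker \partial_y$. Moreover, there is a sequence $(b_n)$ in $\cA$ such that $b_n \geq e$ in $\cA^{**}$ and $b_n \to e$ strongly on every bimodule.
\end{lem}

\begin{proof}
Assume that $\partial_y\eta = 0$ for all $y \in M_0$ and set $f(x) = \langle x\eta, \eta\rangle$. For $x \in M$ and $y \in M_0$,
$$f(xy) = \langle x \eta \sigma_{\ri/2}(y), \eta\rangle = \langle x\eta, \eta\sigma_{-\ri/2}(y^*)\rangle = f(\sigma_{\ri}(y)x).$$
So $f$ is a normal positive functional that satisfies the KMS condition for $\sigma$. Since $M$ is a factor, $f$ is a multiple of $\varphi$. Thus $x\xi \mapsto x\eta$ extends to a bounded map $\rL^2(M) \to \cH$. This map commutes with the left action of $M$ and with the right action of $M_0$, hence with that of $M$. Therefore $\eta \in e\cH$.

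Choose $y_j \in M_0$, $j \geq 1$, such that the pairs $(\sigma_{-\ri/2}(y_j), y_j)$ are $\sigma$-weakly dense in the set of all pairs $(\sigma_{-\ri/2}(y), y)$. In a bimodule, we then have $e\cH = \bigcap_j \ker \partial_{y_j}$. The decreasing sequence $b_n = (1 + n\sum_{j \leq n} \partial_{y_j}^*\partial_{y_j})^{-1}$ satisfies $b_ne = e$ and $\|\partial_{y_j}b_n\|^2 \leq 1/n$ for $j \leq n$. It therefore has the required properties.
\end{proof}

\subsection{Averaging by splittings of small defect}

Let $\cH$ be any representation of $\cA$ that contains a fixed copy of $\rL^2(M)$, so that $\xi \in \cH$. Let $\cK \subset \rB(\cH)$ be the weakly closed convex hull of the splittings. It is a weakly compact convex semigroup of contractions, and so is $\cK_0 = \{T \in \cK \mid T\xi = \xi\}$. By the Alaoglu--Birkhoff mean ergodic theorem, the orthogonal projection $\sQ$ onto the $\cK_0$-fixed vectors belongs to $\cK_0$. For $T_n \in \cK$, we have
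\begin{equation}\label{eq-continuity}
\langle T_n \xi, \xi\rangle \to 1 \quad \Rightarrow \quad \forall \zeta \in \sQ\cH, \ \|T_n\zeta - \zeta\| \to 0.
\end{equation}
Indeed, every weak cluster point of $(T_n)$ lies in $\cK_0$, so $T_n\zeta \to \zeta$ weakly, and $\|T_n\zeta\| \leq \|\zeta\|$.

In the next proof, narrow spectral bands and weighted $2 \times 2$ matrices are used in the spirit of \cite{CS76, Ha85}. The regularization by $\exp(-L)$ is modeled on Gaussian averaging in the Maurey--Nikishin factorization theorem. Inner Markov operators are applied to the bicentralizer problem in a different way in \cite{Zh26}.

\begin{lem}\label{lem-fixed}
We have $\sQ\cH \subset e\cH$.
\end{lem}

\begin{proof}
Fix $\zeta \in \sQ\cH$. By Lemma \ref{lem-bn}, it suffices to show that both actions are normal on $\overline{\cA\zeta}$ and that $\partial_y\zeta = 0$ for all $y \in M_0$.

\emph{Step 1: normality.} Let $(p_n)$ be a sequence of projections in $M$, different from $0$ and $1$, that decreases to $0$. Choose isometries $s_{1, n}, s_{2, n}$ with range projections $p_n, 1 - p_n$. The vectors $s_{2, n}^*\xi s_{2, n}$ are positive and their norms tend to $1$. By Theorem \ref{thm-known}$(\rm i)$, after multiplying $s_{2, n}$ on the right by a unitary, we may assume that $s_{2, n}\xi s_{2, n}^* - (1 - p_n)\xi(1 - p_n) \to 0$. The splittings $V_n$ with these isometries and weights $(\frac1n, 1 - \frac1n)$ satisfy $V_n\xi \to \xi$, so $V_n\zeta \to \zeta$ by \eqref{eq-continuity}. Since $\|p_n(V_n\zeta)\| = \|(V_n\zeta)p_n\| = n^{-1/2}\|\zeta\|$, we obtain $p_n\zeta \to 0$ and $\zeta p_n \to 0$. Hence the functionals $x \mapsto \langle x\zeta, \zeta\rangle$ and $x \mapsto \langle \zeta x, \zeta\rangle$ are normal, and so are both actions on $\overline{\cA\zeta}$.

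\emph{Step 2: semigroups in $\cK$.} Let $\mathcal C$ be the set of positive operators $L = \sQ L \sQ \in \rB(\cH)$ such that $\exp(-tL)\sQ \in \cK$ for all $t \geq 0$. It is a convex cone by the Lie--Trotter formula.

Let $V$ be any splitting. By \eqref{eq-small} and \eqref{eq-continuity}, there are $u_n \in \cU(M)$ such that $\Ad(u_n)V\sQ \to \sQ$ strongly. Then $\Ad(u_n)^*\sQ \to V\sQ$ strongly, so $\sQ\Ad(u_n) \to \sQ V^*$ weakly. Thus $\sQ V^* \in \cK$.

For $h = h^* \in M$, set $\ad(h)\eta = h\eta - \eta h$. For $s \in \R$, the operator $\cos(s\ad(h))$ is the average of $\Ad(\exp(\pm \ri sh))$ and so belongs to $\cK$. Letting $L = \sQ V^*\ad(h)^2V\sQ$, we have the norm limit
$$\exp(-tL)\sQ = \lim_n \left( \sQ V^* \cos\big(\sqrt{2t/n} \, \ad(h)\big) V \sQ \right)^n.$$
Therefore $L \in \mathcal C$.

Given $a \in M$ and $\lambda > 0$, take for $V$ a splitting with two isometries and $\rho_2 = \lambda^2\rho_1$, and take $h = s_1as_2^* + s_2a^*s_1^*$. Then
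$$\rho_1^{-1/2}\ad(h)V\eta = s_1(\lambda a\eta - \eta a)s_2^* + s_2(a^*\eta - \lambda\eta a^*)s_1^*.$$
So there is $L_{a, \lambda} \in \mathcal C$ such that
$$\forall \eta \in \sQ\cH, \quad \langle L_{a, \lambda}\eta, \eta\rangle = \|\lambda a\eta - \eta a\|^2 + \|a^*\eta - \lambda\eta a^*\|^2.$$
For $\eta = \xi$, the modular conjugation shows that the two terms are equal. Hence $\langle L_{a, \lambda}\xi, \xi\rangle = 2\|(\lambda - \Delta^{1/2})a\xi\|^2$.

\emph{Step 3: $\partial_y\zeta = 0$.} Let $y \in M_0$. Choose an integer $C \geq 1$ such that $y\xi$ lies in the spectral subspace of $\Delta^{1/2}$ for $[1/C, C]$. For integers $N \geq 2C$ and $2 \leq k \leq CN$, set $g_k(\lambda) = \max(0, 1 - |N\lambda - k|)$. On $[1/C, C]$, we have
$$\sum_k g_k(\lambda) = 1, \qquad \sum_k \tfrac{k}{N} g_k(\lambda) = \lambda, \qquad \sum_k \left(\tfrac kN - \lambda\right)^2 g_k(\lambda)^2 \leq N^{-2}.$$
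The function $r \mapsto g_k(\exp(r/2))$ is Lipschitz with compact support, so it is the Fourier transform of an integrable function. Thus there is $y_k \in M$ such that $y_k\xi = g_k(\Delta^{1/2})y\xi$. The first two identities give $y = \sum_k y_k$ and $\sigma_{-\ri/2}(y) = \sum_k \frac kN y_k$, that is,
$$\partial_y\eta = \sum_k \left(\tfrac kN y_k\eta - \eta y_k\right).$$
Set $L_N = N^{3/2}\sum_k L_{y_k, k/N} \in \mathcal C$. The third relation and the Cauchy--Schwarz inequality give
$$\langle L_N\xi, \xi\rangle \leq 2N^{-1/2}\|y\xi\|^2 \quad \text{and} \quad \forall \eta \in \sQ\cH, \ \|\partial_y\eta\|^2 \leq CN^{-1/2}\langle L_N\eta, \eta\rangle.$$
Since $0 \leq 1 - \exp(-L_N) \leq L_N$, the first estimate and \eqref{eq-continuity} show that $\zeta_N = \exp(-L_N)\zeta$ converges to $\zeta$. Since $\langle L_N\zeta_N, \zeta_N\rangle \leq \|\zeta\|^2$, the second estimate shows that $\partial_y\zeta_N \to 0$. Thus $\partial_y\zeta = 0$.
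\end{proof}

\begin{prop}\label{prop-averaging}
Let $\cH$ be any representation of $\cA$, $\zeta \in \cH$ and $\varepsilon > 0$. Then
$$\inf\{\|V^*\zeta\| \mid V \text{ a splitting}, \ \delta(V) < \varepsilon\} \leq \|e\zeta\| + \varepsilon\|\zeta\|.$$
\end{prop}

\begin{proof}
We may add a copy of $\rL^2(M)$ to $\cH$. Denote the infimum by $m$ and choose splittings $V_n$ with $\delta(V_n) < \varepsilon$ and $\|V_n^*\zeta\| \to m$. Set $\varepsilon_n = \frac12(\varepsilon - \delta(V_n))$. Let $U_n$ be a splitting with two isometries $t_1, t_2$, equal weights and $\delta(U_n) < \varepsilon_n$. Set $\zeta_n = U_n^*V_n^*\zeta$. Since $m \leq \|\zeta_n\| \leq \|V_n^*\zeta\|$, we have $\|\zeta_n\| \to m$ and $\|V_n^*\zeta - U_n\zeta_n\| \to 0$.

Let $V$ be any splitting with $\delta(V) < \varepsilon_n$. The formula $V'\eta = 2^{-1/2}(t_1\eta t_1^* + t_2(V\eta)t_2^*)$ defines a splitting with $\delta(V') < 2\varepsilon_n$ and $V'^*U_n = \frac12(1 + V^*)$. Hence
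$$m \leq \|V'^*V_n^*\zeta\| \leq \tfrac12\|\zeta_n + V^*\zeta_n\| + \|V_n^*\zeta - U_n\zeta_n\|.$$
Expanding the square, we find $\kappa_n \to 0$ such that $\operatorname{Re}\langle V\zeta_n, \zeta_n\rangle \geq m^2 - \kappa_n$ whenever $\delta(V) < \varepsilon_n$.

The projection $\sQ$ is a weak limit of convex combinations $\sum_j p_jS_j$ of splittings. As $\sQ\xi = \xi$, the numbers $\sum_j p_j\delta(S_j)^2$ tend to $0$. For fixed $n$, the total mass of the terms with $\delta(S_j) \geq \varepsilon_n$ therefore tends to $0$, and we get $\|\sQ\zeta_n\|^2 \geq m^2 - \kappa_n$. On the other hand, Lemma \ref{lem-fixed} and \eqref{eq-e} give $\|\sQ\zeta_n\| \leq \|e(V_nU_n)^*\zeta\| \leq \|e\zeta\| + \varepsilon\|\zeta\|$.
\end{proof}

Because Proposition \ref{prop-averaging} holds in every representation, normal or not, it yields an inequality in $\cA$. We write $\EE$ for the mean of a random variable.

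\begin{prop}\label{prop-uniform}
Let $W_1, \dots, W_l$ be splittings, $b \in \cA$ with $b \geq e$, and $\varepsilon > 0$. There is a random dyadic splitting $X$, taking finitely many values, all of defect less than $\varepsilon$, such that
$$\forall k \leq l, \quad W_k \, \EE(XX^*) \, W_k^* \leq b + (\delta(W_k) + \varepsilon)1.$$
\end{prop}

\begin{proof}
Assume otherwise. As $X$ varies, the tuples $(W_k\EE(XX^*)W_k^* - b - (\delta(W_k) + \varepsilon)1)_k$ form a convex subset of the self-adjoint part of $\cA^{\oplus l}$ that misses the open cone of negative invertible elements. The Hahn--Banach theorem gives positive functionals $f_k$ on $\cA$ with $\sum_k f_k(1) = 1$ such that
$$\sum_k f_k(W_kVV^*W_k^*) \geq \sum_k f_k(b + \delta(W_k)1) + \varepsilon$$
for all dyadic splittings $V$ with $\delta(V) < \varepsilon$. By density, this holds for all splittings with $\delta(V) < \varepsilon$. Set $f = \sum_k f_k(W_k \cdot W_k^*)$. By \eqref{eq-e}, we get $f(VV^*) \geq f(e) + \varepsilon$ for all such $V$. This contradicts Proposition \ref{prop-averaging}, applied to the GNS vector of $f$ with a sufficiently small bound on the defect.
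\end{proof}

\section{Random hyperfinite subfactors}\label{sec-random}

\subsection{The construction}

\begin{lem}\label{lem-tracial}
Let $\mathcal F \subset M_*$ be any finite set and $\varepsilon > 0$. There is a splitting $T$ with equal weights such that $\delta(T) < \varepsilon$ and $\|f \circ \gamma_T - f(1)\varphi\| < \varepsilon$ for all $f \in \mathcal F$.
\end{lem}

\begin{proof}
Let $(R_n)$ be an increasing sequence of matrix algebras that generates $R$, and let $\rE_n : M \to R_n' \cap M$ be the $\varphi$-preserving expectation. Since $R' \cap M = \C 1$, martingale convergence gives $\|f \circ \rE_n - f(1)\varphi\| < \varepsilon/2$ for all $f \in \mathcal F$ and some $n$. Choose a splitting $T$ with equal weights and $F_T = R_n$. By \eqref{eq-range}, $\xi = TT^*\xi$, so $T^*\xi$ is a unit vector in $\rL^2(M)^+$. By Theorem \ref{thm-known}$(\rm i)$, replacing $T$ with some $T\Ad(u)$ makes $\delta(T)$ as small as we wish, and does not change $F_T$. We have $\langle \gamma_T(x)T\xi, T\xi\rangle = \varphi(x)$, so $\|\varphi \circ \gamma_T - \varphi\| \leq 2\delta(T)$. Since $\gamma_T = \rE_n \circ \gamma_T$, the lemma follows.
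\end{proof}

Fix a dense sequence $(f_l)$ in $M_*$ and a sequence $(b_k)$ as in Lemma \ref{lem-bn}. For $k = 1, 2, \dots$, we choose dyadic splittings $X_k, Y_k, Z_k, T_k$ in this order, all of defect less than $2^{-k}$. The $X_k$ and $Y_k$ are mutually independent random variables with finitely many values, while $Z_k$ and $T_k$ are not random. We set
$$V_k = X_kY_kZ_kT_k \quad \text{and} \quad W_{m, n} = V_{m + 1}\cdots V_n \quad (W_{m, m} = 1),$$
so that $\delta(W_{m, n}) \leq 4 \cdot 2^{-m}$. The choices are as follows.

\begin{itemize}
\item[(X)] Using Proposition \ref{prop-uniform}, choose $X_k$ such that $W\EE(X_kX_k^*)W^* \leq b_k + 5 \cdot 2^{-m}$ for every $0 \leq m < k$ and every value $W$ of $W_{m, k - 1}$.

\item[(Y)] Choose a splitting with two isometries, equal weights and defect less than $2^{-k - 1}$. Let $Y_k$ have these isometries, and labels $(0, 0)$ or $(0, 2^{-k})$ with probability $\frac12$ each. The two values differ in norm by at most $2^{-k - 2}$.

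\item[(Z)] Using \eqref{eq-small}, let $Z_k$ be a product of dyadic splittings, with one factor for each family of labels that occurs in a value of $X_1, Y_1, T_1, \dots, T_{k - 1}, X_k, Y_k$.

\item[(T)] Using Lemma \ref{lem-tracial}, choose $T_k$ with all labels $0$ such that
$$\sum_{i, j} \| f_l(s_i\gamma_{T_k}(\, \cdot \,)s_j^*) - f_l(s_is_j^*)\varphi \| \leq 1/k$$
whenever $l \leq k$ and $(s_i)$ is the family of isometries of a value of $W_{0, k - 1}X_kY_kZ_k$.
\end{itemize}

Let $\Omega$ be the product of the finite probability spaces on which the $X_k$ and $Y_k$ are defined. Since $\|W_{0, n}\xi - W_{0, n - 1}\xi\| = \delta(V_n)$, the positive unit vectors $W_{0, n}(\omega)\xi$ converge uniformly in $\omega \in \Omega$. Denote the limit by $\xi_\omega$ and the corresponding normal state by $\varphi_\omega$. The map $\omega \mapsto \varphi_\omega$ is continuous.

The matrix algebras $F_{W_{0, n}(\omega)}$ increase with $n$. Let $P_\omega$ be the von Neumann algebra that they generate. If $(s_i)$ and $(r_i)$ are the isometries and labels of some $W_{0, n}(\omega)$, we call $s_is_j^*$ a {\bf matrix unit of degree} $r_i - r_j$. Let $D_\omega \subset P_\omega$ be the von Neumann algebra generated by the matrix units of degree $0$.

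\begin{lem}\label{lem-structure}
For every $\omega \in \Omega$, the state $\varphi_\omega$ is faithful and $D_\omega \subset M_{\varphi_\omega}$ is a hyperfinite type ${\rm II_1}$ factor with $D_\omega' \cap M = \C 1$. For $r \in \Gamma$, the space
$$P_\omega(r) = \{x \in P_\omega \mid \forall t \in \R, \ \sigma_t^{\varphi_\omega}(x) = \exp(\ri rt)x\}$$
is nonzero and contains the matrix units of degree $r$. Moreover, $P_\omega(0) = D_\omega$.
\end{lem}

\begin{proof}
For $k \geq 1$, let $(s_i)$ be the isometries of $W = W_{0, k - 1}X_kY_kZ_k$ at $\omega$ and set $G_k = \gamma_W(F_{T_k}) \subset D_\omega$. Let $x \in \Ball(D_\omega' \cap M)$. Since $x$ commutes with $G_k$, we can write $s_i^*xs_j = \gamma_{T_k}(x_{ij})$, where the matrix $(x_{ij})$ over $M$ has norm at most $1$. Then $x_k = \sum_{i, j}\varphi(x_{ij})s_is_j^*$ lies in $\Ball(P_\omega)$, and (T) gives $|f_l(x - x_k)| \leq 1/k$ for $l \leq k$. So $x_k \to x$ $\sigma$-weakly. This shows that $D_\omega' \cap M \subset P_\omega$. If $x$ commutes with $P_\omega$, then each $x_k$ is a scalar. Thus $P_\omega' \cap M = \C 1$.

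For every $n$, $\xi_\omega$ is the image under $W_{0, n}$ of a positive unit vector. Hence $\varphi_\omega = \sum_i \rho_i s_i\varphi's_i^*$ for some normal state $\varphi'$, where $s_i$ and $\rho_i$ now belong to $W_{0, n}$. The support of $\varphi_\omega$ therefore commutes with $F_{W_{0, n}}$ for all $n$, and so equals $1$. The same formula shows that matrix units of degree $r$ lie in $P_\omega(r)$. Applying the $\varphi_\omega$-preserving expectation onto $M_{\varphi_\omega}$ to the matrix units, we get $P_\omega(0) = D_\omega$.

List the splittings $X_k$, $Y_k$, the factors of $Z_k$, and $T_k$, for $k \geq 1$, in their order of appearance as $S_1, S_2, \dots$ Then $(P_\omega, \varphi_\omega)$ is the infinite tensor product of the matrix algebras $B_l = \gamma_{S_1\cdots S_{l - 1}}(F_{S_l})$, each with the state given by the weights of $S_l$. By (Z), every family of labels in this list occurs infinitely often. The flip of two tensor factors with the same labels is implemented by a unitary in $D_\omega$. So, for $a \in B_1 \vee \dots \vee B_l$, there are $u_n \in \cU(D_\omega)$ with $u_nau_n^* \in \bigvee_{j > n}B_j$. For $x \in D_\omega' \cap P_\omega$, we obtain
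$$\varphi_\omega(xa) = \varphi_\omega(xu_nau_n^*) \to \varphi_\omega(x)\varphi_\omega(a),$$
so $x$ is a scalar. Thus $D_\omega' \cap M = \C 1$. In particular, $D_\omega$ is an infinite dimensional finite factor, and it is hyperfinite by construction.

Since $D_\omega$ is a factor, $xD_\omega y \neq 0$ for all nonzero $x \in P_\omega(r)$ and $y \in P_\omega(r')$. So the set of $r \in \Gamma$ with $P_\omega(r) \neq 0$ is a subgroup. By (Z), it contains every $2^{-k}$.
\end{proof}

\subsection{Central vectors for the random subfactor}

\begin{prop}\label{prop-random}
Let $\cH$ be any $M$-$M$-bimodule that does not contain $\rL^2(M)$. Then $\bigcap_n W_{0, n}(\omega)\cH = 0$ for almost every $\omega \in \Omega$.
\end{prop}

\begin{proof}
Let $\Pi_m$ be the limit of the decreasing sequence of projections $(W_{m, k}W_{m, k}^*)_k$ on $\cH$. For $k > m$, independence and (X) give
$$\EE(\Pi_m) \leq \EE(W_{m, k - 1}X_kX_k^*W_{m, k - 1}^*) \leq b_k + 5 \cdot 2^{-m}.$$
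Since $b_k \to 0$ strongly on $\cH$, we get $\EE(\Pi_m) \leq 5 \cdot 2^{-m}$. Now $\Pi_0 = W_{0, m}\Pi_mW_{0, m}^*$, and $W_{0, m}$ is independent of $\Pi_m$. Thus $\EE(\Pi_0) \leq 5 \cdot 2^{-m}$ for every $m$. As $\cH$ is separable, $\Pi_0 = 0$ almost surely.
\end{proof}

We now pass from $P_\omega$ to $D_\omega$. This is where modular automorphisms appear.

\begin{thm}\label{thm-random}
Let $\Theta \in \Aut(M) \setminus \Autm(M)$. Then for almost every $\omega \in \Omega$, the bimodule $\cH_\Theta$ has no nonzero $D_\omega$-central vector.
\end{thm}

\begin{proof}
Let $\widehat\Gamma$ be the compact dual of the discrete group $\Gamma$. For $\chi \in \widehat\Gamma$ and a dyadic splitting $V$, define the isometry $V^\chi \in \cA$ by $V^\chi\eta = \sum_i \chi(r_i)\rho_i^{1/2}s_i\eta s_i^*$. Then $(VV')^\chi = V^\chi V'^\chi$. Set
$$\cH_\Theta^\chi(\omega) = \bigcap_n W_{0, n}(\omega)^\chi \, \cH_\Theta.$$
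By \eqref{eq-range}, the vectors of this space are $D_\omega$-central. Applying \eqref{eq-range} also to $\xi_\omega$, we see that for $w \in \cU(M)$, the vector $w\xi_\omega \in \rL^2(M)$ belongs to $\cH_\Theta^\chi(\omega)$ if and only if
\begin{equation}\label{eq-character}
\Theta(x) = \overline{\chi(r)} \, wxw^* \quad \text{for every matrix unit } x, \text{ where } r \text{ is the degree of } x.
\end{equation}

\emph{Step 1: if $\cH_\Theta$ has a nonzero $D_\omega$-central vector, then there is exactly one $\chi_\omega \in \widehat\Gamma$ such that $\cH_\Theta^{\chi_\omega}(\omega) \neq 0$.}

The partial isometry $w$ in the polar decomposition of such a vector satisfies $\Theta(a)w = wa$ for all $a \in D_\omega$. Since $D_\omega$ and $\Theta(D_\omega)$ are irreducible in $M$, $w$ is a unitary, and the space of $D_\omega$-central vectors is $\C w\xi_\omega$. The degrees of the matrix units generate $\Gamma$, so uniqueness follows from \eqref{eq-character}.

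The automorphism $\alpha = \Ad(w^*) \circ \Theta$ fixes $D_\omega$ pointwise. For $r \in \Gamma$, choose a nonzero partial isometry $v \in P_\omega(r)$ and set $p = v^*v \in D_\omega$. Since $vD_\omega v^* \subset D_\omega$, the element $v^*\alpha(v)$ is a unitary in $(pD_\omega p)' \cap pMp = \C p$. Write $\alpha(v) = \overline{\chi(r)}v$. For $x \in P_\omega(r)$ and $a \in D_\omega$, we have $xav^* \in D_\omega$, and so $(\chi(r)\alpha(x) - x)av^* = 0$. As $D_\omega$ is a factor, this gives $\alpha(x) = \overline{\chi(r)}x$. Since $P_\omega(r)P_\omega(r') \neq 0$, the map $\chi$ is a character. It satisfies \eqref{eq-character}, which proves Step 1.

\emph{Step 2: the character is not random.} The set $\{(\omega, \chi) \mid \cH_\Theta^\chi(\omega) \neq 0\}$ is Borel, and by Step 1 it projects injectively onto the set $\Omega_1$ of those $\omega$ for which a nonzero $D_\omega$-central vector exists. By the Lusin--Souslin theorem \cite[Theorem 15.1]{Ke95}, the set $\Omega_1$ and the map $\omega \mapsto \chi_\omega$ are Borel. For any $m$, the space $\cH_\Theta^\chi(\omega)$ is an isometric image of $\bigcap_n W_{m, n}(\omega)^\chi\cH_\Theta$. So $\Omega_1$ and $\chi_\omega$ are unaffected by changing finitely many coordinates of $\omega$.

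Assume by contradiction that $\Omega_1$ is not null. By Kolmogorov's zero-one law, there is one $\chi \in \widehat\Gamma$ such that $\cH_\Theta^\chi(\omega) \neq 0$ almost surely.

\emph{Step 3: the character is continuous.} The mean of the projection onto $\cH_\Theta^\chi(\omega)$ is nonzero. For independent random isometries $A$ and $B$, we have $\|\EE(ABB^*A^*)\| \leq \|\EE(AA^*)\| \, \|\EE(BB^*)\|$. It follows that $\prod_k \|\EE(Y_k^\chi (Y_k^{\chi})^*)\| > 0$. The two values $A_0, A_1$ of $Y_k^\chi$ satisfy $A_0^*A_1 = c_k1$, where
$$c_k = \frac{1 + \chi(2^{-k})\exp(2^{-k - 1})}{\sqrt{2 + 2\exp(2^{-k})}}.$$
Hence $\|\EE(Y_k^\chi (Y_k^{\chi})^*)\| = \frac12(1 + |c_k|)$. So $|c_k| \to 1$, which means that $\chi(2^{-k}) \to 1$. Write $\chi(2^{-k}) = \exp(\ri\theta_k)$ with $\theta_k \to 0$. Since $\theta_k - 2\theta_{k + 1} \in 2\pi\Z$, the sequence $2^k\theta_k$ is eventually equal to a constant $t$. Thus $\chi(r) = \exp(\ri tr)$ for all $r \in \Gamma$.

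By \eqref{eq-character}, for almost every $\omega$, the automorphism $\Theta \circ \sigma_t^{\varphi_\omega}$ agrees on $P_\omega$ with an inner automorphism of $M$. By Connes' cocycle theorem, so does $\Theta_1 = \Theta \circ \sigma_t^\varphi$, which does not depend on $\omega$. Criterion \eqref{eq-character} for $\Theta_1$ and the trivial character shows that $\bigcap_n W_{0, n}(\omega)\cH_{\Theta_1} \neq 0$ almost surely. By Proposition \ref{prop-random}, $\Theta_1$ is inner. Thus $\Theta \in \Autm(M)$, a contradiction.
\end{proof}

\section{Marked states}

In this section, $M$ is any type ${\rm III}$ factor. We introduce conditions that involve an abelian subalgebra as well as a state.

\begin{df}
A {\bf marked state} on $M$ is a pair $(\varphi, A)$, where $\varphi \in \cS(M)$ and $A \subset M_\varphi$ is an abelian von Neumann subalgebra. We say that $\Theta \in \Aut(M)$ is {\bf inner at} $(\varphi, A)$ if there is $u \in \cU(M)$ such that $\Ad(u) \circ \Theta$ preserves $\varphi$ and fixes $A$ pointwise.
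\end{df}

Countably many marked states can be replaced by one state.

\begin{prop}\label{prop-encoding}
Let $(\varphi_n, A_n)_{n \geq 1}$ be any sequence of marked states on $M$. There is $\psi \in \cS(M)$ such that every $\Theta \in \Aut(M)$ for which $\Theta(\psi)$ is unitarily conjugate to $\psi$ is inner at $(\varphi_n, A_n)$ for all $n$.
\end{prop}

\begin{proof}
Choose isometries $s_n, t_n \in M$ with $\sum_n (s_ns_n^* + t_nt_n^*) = 1$ and set
$$\Phi = \sum_n 2^{-n - 1}(s_n\varphi_ns_n^* + t_n\varphi_nt_n^*) \in \cS(M).$$
Then $s_nA_ns_n^* \subset M_\Phi$ and $t_ns_n^* \in M_\Phi$. So $q = \sum_n t_nt_n^*$ has central support $1$ in $M_\Phi$.

Let $K = \{\sum_{j \geq 1}\varepsilon_j4^{-j} \mid \varepsilon_j \in \{0, 1\}\}$. The compact set $K - K$ is Lebesgue null, since it is covered by $3^j$ intervals of length $4^{-j}$ for every $j$. The sets $K_n = 4^{-n}(1 + K)$ are pairwise disjoint Cantor subsets of $K \setminus \{0\}$. Choose a self-adjoint generator $h_n$ of $A_n$ with spectrum in $K_n$, and set $h = \sum_n s_nh_ns_n^* \in M_\Phi$. Then $h \geq 0$ has spectrum in $K$, we have $hq = 0$, and $\{h\}''$ contains each $s_nA_ns_n^*$.

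For $p > 0$, let $\psi_p$ be the state proportional to $\Phi(\exp(ph) \, \cdot \,)$. Then $\log\Delta_{\psi_p} = \log\Delta_\Phi + p\ad(h)$, where $\ad(h)\eta = h\eta - \eta h$. The operators $\log\Delta_\Phi$ and $\ad(h)$ strongly commute, and their joint spectral measure is carried by $\R \times (K - K)$. For a point $(z_0, z_1)$ of this set, consider the condition
$$z_0 + pz_1 \in p(K - K).$$
It holds for all $p$ if $z_0 = 0$, and only on a null set of $p$ if $z_0 \neq 0$. By Fubini's theorem, we can fix $p > 0$ such that the spectral subspace of $\log\Delta_{\psi_p}$ for $p(K - K)$ is exactly $\ker(\log\Delta_\Phi)$. Set $\psi = \psi_p$. Since $\xi_\psi$ is proportional to $\exp(ph/2)\xi_\Phi$, an element $x \in M$ lies in $M_\Phi$ if and only if $x\xi_\psi$ lies in this spectral subspace.

Let $\Theta$ be as in the statement. We may assume that $\Theta(\psi) = \psi$. The unitary $x\xi_\psi \mapsto \Theta(x)\xi_\psi$ commutes with $\Delta_\psi$, so $\Theta(M_\Phi) = M_\Phi$. The restrictions of $\Phi$ and $\Theta(\Phi)$ to $M_\Phi$ are faithful normal traces, so the second has a density $c$ with respect to the first that is affiliated with $\mathcal Z(M_\Phi)$. The equality $\Theta(\psi) = \psi$ gives $c\exp(p\Theta(h)) = \exp(ph)$. Hence $z = \Theta(h) - h$ belongs to $\mathcal Z(M_\Phi)$. We have
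$$zq = q\Theta(h)q \geq 0 \quad \text{and} \quad -z\Theta(q) = \Theta(q)h\Theta(q) \geq 0.$$
Both $q$ and $\Theta(q)$ have central support $1$, so $z = 0$. Thus $\Theta(h) = h$, and then $\Theta(\Phi) = \Phi$.

In particular, $\Theta$ fixes $s_nA_ns_n^*$ pointwise. Therefore $u_n = s_n^*\Theta(s_n)$ is a unitary, and the automorphism $\Ad(u_n) \circ \Theta : x \mapsto s_n^*\Theta(s_nxs_n^*)s_n$ preserves $\varphi_n$ and fixes $A_n$ pointwise.
\end{proof}

Next, we show that two abelian subalgebras control a hyperfinite subfactor. They are built from diagonal matrices and cyclic shifts, a pairing that is also used in \cite[Lemma 1.1]{Ma26}.

\begin{prop}\label{prop-two}
Let $\varphi \in \cS(M)$ and let $R \subset M_\varphi$ be any hyperfinite type ${\rm II_1}$ subfactor. There are abelian von Neumann subalgebras $A, B \subset R$ with the following property. If $\Theta \in \Aut(M)$ is inner at $(\varphi, A)$ and at $(\varphi, B)$, then there is a nonzero $b \in M$ such that $\Theta(x)b = bx$ for all $x \in R$.
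\end{prop}

\begin{proof}
Write $R$ as the infinite tensor product of copies of $\mathbf M_2(\C)$ indexed by $n \geq 1$, and let $A$ be its diagonal masa. Let $R_{N, N'}$ be the product of the copies with $N < n \leq N'$ and set $R_{\rm fin} = \bigcup_N R_{0, N}$. Let $\rE : M \to A' \cap M$ be the $\varphi$-preserving expectation and set
$$\mathcal X = \{x \in \Ball(M) \mid \forall a \in R_{\rm fin}, \ \rE(ax) = 0\}.$$
By a \emph{signed cycle} in $R_{N, N'} = \mathbf M_d(\C)$, we mean a unitary $v = \sum_i \varepsilon_if_{i\pi(i)}$, where $(f_{ij})$ are the standard matrix units, $\varepsilon_i = \pm 1$ and $\pi$ is a cycle of length $d$.

\emph{Step 1: for fixed $N$, $x \in \mathcal X$ and $y \in \Ball(M)$, the mean of $\|\rE(vyv^*x)\|_\varphi^2$ over all signed cycles $v \in R_{N, N'}$ tends to $0$ as $N' \to \infty$.}

Write elements of $M$ as $d \times d$ matrices over $R_{N, N'}' \cap M$ and set $\rE_{N'}(z) = \sum_i f_{ii}zf_{ii}$. We have $\|\rE(z)\|_\varphi \leq \|\rE_{N'}(z)\|_\varphi$. The $i$th diagonal entry of $vyv^*x$ is $\varepsilon_i\sum_j \varepsilon_jy_{\pi(i)\pi(j)}x_{ji}$. So the mean of $\|\rE_{N'}(vyv^*x)\|_\varphi^2$ over the signs is
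$$\frac1d\sum_{i, j}\|y_{\pi(i)\pi(j)}x_{ji}\|_\varphi^2.$$
The terms with $i = j$ contribute at most $\|\rE_{N'}(x)\|_\varphi^2$. For $i \neq j$ and $d \geq 3$, the pair $(\pi(i), \pi(j))$ takes each value with probability at most $\frac{1}{(d - 1)(d - 2)}$, and $\sum_{k, l}y_{kl}^*y_{kl} \leq d$. So the mean contribution of the other terms is at most $\frac{d}{(d - 1)(d - 2)}$.

As $N' \to \infty$, $\rE_{N'}(x)$ converges in $\|\cdot\|_\varphi$ to the expectation of $x$ onto $(A \cap R_{0, N}')' \cap M$. This algebra is spanned by $R_{0, N}(A' \cap M)$, to which $x$ is orthogonal. So the limit is $0$, and Step 1 follows.

\emph{Step 2: the choice of $B$.} The functions $(x, y) \mapsto \|\rE(vyv^*x)\|_\varphi$, for $v \in \cU(R)$, are equicontinuous at each point of $\Ball(M)^2$ for $\|\cdot\|_\varphi$. Indeed, they are $1$-Lipschitz in $x$. For the variable $y$, approximate $x\xi_\varphi$ by a vector $\xi_\varphi c$ with $c \in M$ and use $\|v(y - y')v^*\xi_\varphi c\| \leq \|c\| \, \|y - y'\|_\varphi$. Applying Step 1 to increasing finite subsets of a countable dense subset of $\mathcal X \times \Ball(M)$, we obtain integers $0 = N_0 < N_1 < \cdots$ and signed cycles $v_n \in R_{N_{n - 1}, N_n}$ such that
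\begin{equation}\label{eq-mixing}
\forall x \in \mathcal X, \ \forall y \in \Ball(M), \quad \lim_n \|\rE(v_nyv_n^*x)\|_\varphi = 0.
\end{equation}
The $v_n$ generate an abelian group $G$ that normalizes $A$, and $R_{\rm fin} \subset \operatorname{span}(AG)$. Set $B = G''$.

\emph{Step 3: the intertwiner.} We may assume that $\Theta|_A = \id$ and $\Theta|_B = \Ad(w)|_B$ for some $w \in \cU(M)$. For $g \in G$, the unitary $c_g = \Theta(g)g^*$ commutes with $A$. Since $v_nwv_n^*w^* = c_{v_n}^*$, \eqref{eq-mixing} shows that $w^* \notin \mathcal X$. Hence there is $g_0 \in G$ such that $b = \rE(wg_0) \neq 0$.

For $g \in G$, we have $\Theta(g)wg_0 = wg_0g$, that is, $c_g \, g(wg_0)g^* = wg_0$. Since $\rE$ commutes with $\Ad(g)$, we get $c_g \, gbg^* = b$, that is, $\Theta(g)b = bg$. As $b$ commutes with $A$, we conclude that $\Theta(x)b = bx$ for all $x \in R$.
\end{proof}

\section{Proofs of the main theorems}

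\subsection{Proof of Theorem \ref{thmA}}

We use the notation of Section \ref{sec-random}. The map $\omega \mapsto D_\omega$ is Borel for the Effros Borel structure, since $D_\omega$ is generated by a sequence of finite dimensional algebras that are locally constant in $\omega$. So the pairs formed by a point $\omega$ and a Pauli system of $D_\omega$ make up a Borel subset of $\Omega \times (\cU(M)^3)^{\N}$. By Lemma \ref{lem-structure}, all its fibers over $\Omega$ are nonempty. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke95} gives a choice of Pauli systems that is Borel on a conull subset of $\Omega$. Let $a_\iota(\omega)$ be the corresponding generators of the masas $A_\iota(\omega) \subset D_\omega$.

Define $\mu$ as the distribution of the state $\psi$ proportional to
$$\varphi_\omega\left(\exp(p \, a_\iota(\omega) + q \, a_\iota(\omega)^2) \, \cdot \,\right),$$
where $(\omega, \iota, p, q)$ is drawn from the product probability space $\Omega \times \{1, 2, 3\}^{\N} \times [0, 1]^2$. No automorphism enters this definition.

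Let $\Theta \in \Aut(M) \setminus \Autm(M)$ and set $\mathcal G = \{\psi \in \cS(M) \mid \Theta(\psi) \not\sim_M \psi\}$. Let $(\eta_i)$ be a dense sequence in $\rL^2(M)$. By \eqref{eq-wm},
$$\mathcal G = \bigcap_{n \geq 1}\bigcup_{t \in \R}\left\{\psi \in \cS(M) \mid \forall i, j \leq n, \ |\langle U_t^\psi\eta_i, \eta_j\rangle| < 1/n\right\}.$$
For fixed $t$, the cocycle $[\rD\psi : \rD\varphi]_t$ depends $\ast$-strongly continuously on $\psi$ (see \cite[Theorem IX.1.19]{Ta03}). So \eqref{eq-cocycle} shows that $\mathcal G$ is a $G_\delta$.

By Theorem \ref{thm-random}, for almost every $\omega$, $\cH_\Theta$ has no nonzero $D_\omega$-central vector. For such $\omega$, Lemma \ref{lem-Pauli} shows that for almost every $\iota$, it has no nonzero $A_\iota(\omega)$-central vector. For such $(\omega, \iota)$, Lemma \ref{lem-perturbation} shows that $\psi \in \mathcal G$ for almost every $(p, q)$. By Fubini's theorem, $\mu(\mathcal G) = 1$.

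Finally, $\mathcal G$ is nonempty and invariant under unitary conjugation, so it is dense by Theorem \ref{thm-known}$(\rm i)$. This part of the statement parallels the genericity of ergodic states in \cite{MV23}. \qed

\subsection{Proof of Theorem \ref{thmB}}

We first show that three marked states control a large McDuff subfactor.

\begin{prop}\label{prop-McDuff}
Let $M$ be any type ${\rm III_1}$ factor and $Q \subset M$ any McDuff subfactor with expectation such that $Q' \cap \rc(M) = \C 1$. There are three marked states on $M$ such that every $\Theta \in \Aut(M)$ that is inner at each of them agrees on $Q$ with an element of $\Autm(M)$.
\end{prop}

\begin{proof}
Write $Q = Q_0 \ovt R$, where $(R, \tau)$ is the hyperfinite type ${\rm II_1}$ factor. Choose $\varphi_0 \in \cS(Q_0)$ and let $\varphi \in \cS(M)$ be the composition of $\varphi_0 \otimes \tau$ with a faithful normal expectation onto $Q$. Then $R \subset M_\varphi$, and $N = R' \cap M$ is globally invariant under $\sigma^\varphi$. The $\varphi$-preserving expectation onto $R$ is scalar valued on $N$, so $N \vee R \cong N \ovt R$. This algebra contains $Q$. The center of $N \rtimes_{\sigma^\varphi} \R \subset \rc(M)$ commutes with $N$ and with $R$, so it is trivial. Thus $N$ is a type ${\rm III_1}$ factor.

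The $R$-$R$-bimodule $\rL^2(M) \ominus \rL^2(N \ovt R)$ has no nonzero central vector. By Lemma \ref{lem-Pauli}, there is a masa $C \subset R$ such that $C' \cap M \subset N \ovt R$, and hence $C' \cap M = N \ovt C$. Identify $C$ with $\rL^\infty([0, 1])$. Choose a Borel map $[0, 1] \to \cS(N) : s \mapsto \psi_s$ whose distribution is the measure given by Theorem \ref{thmA} for $N$. Let $\Phi \in \cS(M)$ be the composition of the state $\int^\oplus \psi_s \, {\rm d}s$ on $N \ovt C$ with the $\varphi$-preserving expectation onto $N \ovt C$. Then $C \subset M_\Phi$. The three marked states are $(\Phi, C)$ and the pairs $(\varphi, A)$, $(\varphi, B)$ from Proposition \ref{prop-two}.

Let $\Theta$ be inner at all three. Proposition \ref{prop-two} and the polar decomposition give a nonzero partial isometry $b$ with $\Theta(x)b = bx$ for all $x \in R$. Then $b^*b \in N$ and $bb^* \in \Theta(N)$. Both algebras are type ${\rm III}$ factors. Multiplying $b$ on the right by an isometry of $N$ and on the left by a coisometry of $\Theta(N)$, we may assume that $b$ is a unitary. The hypothesis and the conclusion are unchanged by inner perturbations of $\Theta$, so we may assume that $\Theta|_R = \id$. Then $\Theta$ restricts to an automorphism $\Theta_N$ of $N$.

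Choose $u \in \cU(M)$ such that $\Ad(u) \circ \Theta$ preserves $\Phi$ and fixes $C$ pointwise. Then $u \in C' \cap M = N \ovt C$. Write $u = (u_s)_s$ with $u_s \in \cU(N)$. Restricting to $N \ovt C$, we obtain $u_s\Theta_N(\psi_s)u_s^* = \psi_s$ for almost every $s$. By Theorem \ref{thmA}, there are $v \in \cU(N)$ and $t \in \R$ such that $\Theta$ agrees with $\Ad(v) \circ \sigma_t^\varphi$ on $N$. Both automorphisms fix $R$ pointwise, so they agree on $Q$.
\end{proof}

Theorem \ref{thmB} is a consequence of the following more general statement.

\begin{thm}\label{thm-general}
Let $M$ be any type ${\rm III_1}$ factor that is generated by a sequence $(Q_n)_{n \geq 1}$ of McDuff subfactors with expectation such that $(Q_n \cap Q_{n + 1})' \cap \rc(M) = \C 1$ for every $n$. Then the set of test states of $M$ is dense in $\cS(M)$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop-McDuff} to each $Q_n$, and apply Proposition \ref{prop-encoding} to the resulting countable family of marked states. This gives $\psi \in \cS(M)$. Assume that $\Theta(\psi)$ is unitarily conjugate to $\psi$. For each $n$, there is $\alpha_n \in \Autm(M)$ that agrees with $\Theta$ on $Q_n$. The automorphism $\alpha_n^{-1} \circ \alpha_{n + 1} \in \Autm(M)$ is implemented by a unitary of $\rc(M)$. This unitary commutes with $Q_n \cap Q_{n + 1}$, so it is a scalar. Thus all the $\alpha_n$ are equal, and $\Theta = \alpha_1$.

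So $\psi$ is a test state. Its unitary conjugates are test states too, and they are dense by Theorem \ref{thm-known}$(\rm i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
An irreducible subfactor of a factor that is not of type ${\rm I}$ cannot be of type ${\rm I}$. If it is amenable, it is therefore McDuff.

$(\rm i)$ Write $M = M_1 \ovt M_2$ and choose $P_j \subset M_j$ as in Theorem \ref{thm-known}$(\rm iii)$. Each $P_j$ is irreducible in $M_j$, hence McDuff. So $P_1 \ovt M_2$ and $M_1 \ovt P_2$ are McDuff subfactors with expectation. They generate $M$ and both contain $P = P_1 \ovt P_2$. Using a product state, embed $\rc(M)$ in $\rc(M_1) \ovt \rc(M_2)$ by the identity on $M$ and $\lambda_t \mapsto \lambda_t \otimes \lambda_t$ on the canonical unitaries. The relative commutant of $P$ in $\rc(M_1) \ovt \rc(M_2)$ is the center of this algebra. Hence $P' \cap \rc(M) \subset \mathcal Z(\rc(M)) = \C 1$. Theorem \ref{thm-general} applies to the sequence that alternates between the two subfactors.

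$(\rm ii)$ Choose unitaries $u_n$ that normalize $P$ and generate $M$ together with $P$. Each $Q_n = (P \cup \{u_n\})''$ is an irreducible subfactor, and it is amenable by \cite{Co75}. So it is McDuff. Since $P' \cap M = \C 1$, the normal expectation $\rE : M \to P$ is unique and thus commutes with $\Ad(u_n)$. Take $\varphi \in \cS(M)$ with $\varphi = \varphi \circ \rE$. Then $u_n^*\varphi u_n$ is also $\rE$-invariant, so
$$u_n^*\sigma_t^\varphi(u_n) = [\rD(u_n^*\varphi u_n) : \rD\varphi]_t \in P.$$
Hence $Q_n$ is globally invariant under $\sigma^\varphi$, and so it is with expectation. Since $P \subset Q_n \cap Q_{n + 1}$, Theorem \ref{thm-general} applies.
\end{proof}

\end{document}
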